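\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mcp}{\mathcal{P}}

\begin{document}

\title[A nine-term counterexample]{A nine-term counterexample to the Weak Shanks Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h(z)=3+4z+2z^2$. The polynomial $f(z_1,z_2)=h(z_1)h(z_1z_2)$ has no zeros in the closed bidisk. We show that the affine polynomial $p$ for which $pf$ is closest to $1$ in the Hardy space of the bidisk vanishes at $z_1=z_2=961/980$. This gives a short proof of the theorem of B\'en\'eteau, Khavinson and Seco that the Weak Shanks Conjecture fails. The proof uses one orthogonality relation and the three integers $29$, $20$ and $6$, and it involves no estimates or limits.
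\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

A basic question about the shift operators on a space of analytic functions is which functions are cyclic, that is, lie in no proper closed invariant subspace. In a Hardy space, this asks whether the constant $1$ can be approximated by polynomial multiples of the function, and so it leads to a least squares problem. Write $\D$ for the open unit disk and $\T$ for the unit circle. The Hardy space $H^2(\D^2)$ is the Hilbert space of holomorphic functions on the bidisk in which the monomials $z_1^kz_2^l$, $k,l\geq 0$, form an orthonormal basis. We only need its inner product for polynomials, where it is
\[
\langle u,v\rangle=\int_{\T^2}u\,\overline{v}\,dm,
\]
with $m$ the normalized Lebesgue measure. Let $\mcp_n$ be the space of polynomials of total degree at most $n$. For a nonzero $f\in H^2(\D^2)$, the \emph{optimal polynomial approximant} (OPA) of degree $n$ to $1/f$ is the unique $p_n\in\mcp_n$ that minimizes $\|1-p_nf\|$. It is characterized by the condition $1-p_nf\perp\mcp_nf$.

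OPAs entered the study of cyclicity in \cite{BCLSS1}, but engineers had long known them as least squares inverses, whose zeros decide whether a recursive filter is stable; see the survey \cite{BenCen}. In the Hardy space of one variable, the OPAs of a function with $f(0)\neq0$ have no zeros in the closed disk. In 1972, Shanks, Treitel and Justice \cite{STJ} predicted similar behavior for polynomials of two variables. Genin and Kamp \cite{GK} refuted this in 1975, with an example later simplified by Sargent and Sola \cite{SS}. In that example $f$ itself vanishes in the bidisk, and in 1980 Delsarte, Genin and Kamp \cite{DGK} proposed a statement that excludes this.

\begin{conjecture}[The Weak Shanks Conjecture]\label{conj}
If a polynomial $f$ vanishes nowhere on $\overline{\D^2}$, then no OPA to $1/f$ vanishes at a point of $\D^2$.
\end{conjecture}

B\'en\'eteau, Khavinson and Seco \cite{BKS} disproved the conjecture in 2024 using the function $(1-(z_1+z_2)/\sqrt6)^{-5/2}$. They pass to a weighted space of one variable, compare two infinite series by means of tail bounds and a table of 26 terms, and finally replace the function by a Taylor polynomial of unspecified degree. Nav\'io and Seco \cite{NS} report that a simpler proof by Hartz was later included in that paper. We have not seen that version, but the accounts of \cite{BKS} in \cite{NS,BFP} still obtain polynomials by approximation. Geronimo and Woerdeman \cite{GW} found more examples of the same form by evaluating hypergeometric functions.

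Two recent papers work with polynomials directly. Nav\'io and Seco \cite{NS} start from an exact computation for a polynomial that has zeros in the bidisk. They turn it into zero-free examples in the Dirichlet-type spaces of positive parameter, a range that omits the Hardy space. Beslikas, Felder and Pfeffer \cite{BFP} use asymptotic estimates to show that, for an explicit sequence of polynomials with no zeros in the open bidisk, the zeros of the Hardy space OPAs come arbitrarily close to the origin.

Here we give a counterexample that can be checked by hand in a few lines. As in the papers above, and in the one-variable work \cite{BKLSS}, the zero is located through orthogonality to a single function, here $(z_1+z_2)f$. As in \cite{GW}, inner products are read as Fourier coefficients of $|f|^2$. The new step is to give up the symmetry in $z_1$ and $z_2$ shared by the examples of \cite{BKS,GW,NS,BFP}, and to multiply a polynomial in $z_1$ by a polynomial in $z_1z_2$. (Functions of $z_1z_2$ alone are a familiar tool in this subject; see \cite{BCLSS2,SS}.) For such a product, both the absence of zeros and the inner products can be read off from the factors.

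Section \ref{prelim} presents the example and reduces the result to one identity, Lemma \ref{lem1}, which is proved in Section \ref{core}. Section \ref{further} is not needed for the proof. It explains where the example comes from and shows that the same computation recovers the theorem of \cite{BFP}.

\section{Preliminaries}\label{prelim}

\subsection{Outline of the argument}

Let
\begin{equation}\label{deff}
h(z)=3+4z+2z^2,\qquad f(z_1,z_2)=h(z_1)\,h(z_1z_2).
\end{equation}
The zeros $-1\pm i/\sqrt2$ of $h$ lie outside $\overline{\D}$, so $f$ has no zeros in $\overline{\D^2}$. Let $p_1$ be the OPA of degree $1$ to $1/f$.

\begin{claim}
$p_1$ vanishes at the point $\left(\frac{961}{980},\frac{961}{980}\right)$ of $\D^2$.
\end{claim}

The function $(z_1+z_2)f$ belongs to $\mcp_1f$, so it is orthogonal to $1-p_1f$. It has no constant term, so it is also orthogonal to $1$. Hence
\begin{equation}\label{orth}
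\langle p_1f,(z_1+z_2)f\rangle=0,
\end{equation}
and the Claim follows by taking $p=p_1$ in the next lemma.

\begin{lemma}\label{lem1}
For every $p\in\mcp_1$,
\[
\langle pf,(z_1+z_2)f\rangle=980\;p\left(\frac{961}{980},\frac{961}{980}\right).
\]
\end{lemma}

We thus obtain the main result of \cite{BKS}.

\begin{corollary}
Conjecture \ref{conj} fails for the polynomial $f$ in \eqref{deff} and its OPA of degree $1$.
\end{corollary}

\subsection{One variable Fourier coefficients}

For $z\in\T$ we have $|h(z)|^2=h(z)h(1/z)=\sum_{j=-2}^{2}c_jz^j$, where
\[
c_0=3^2+4^2+2^2=29,\qquad c_{\pm1}=3\cdot4+4\cdot2=20,\qquad c_{\pm2}=3\cdot2=6.
\]

\section{The core of the proof}\label{core}

\begin{proof}[Proof of Lemma \ref{lem1}]
On $\T^2$,
\[
|f|^2=\sum_{j,l}c_jc_l\,z_1^{j}(z_1z_2)^{l},
\]
so the coefficient of $z_1^kz_2^l$ in $|f|^2$ is $c_{k-l}c_l$. The coefficients of $z_1$, $z_2$, $1$ and $(z_1/z_2)^{\pm1}$ are, respectively,
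\begin{align*}
\langle f,z_1f\rangle&=c_1c_0=580,\\
\langle f,z_2f\rangle&=c_1c_1=400,\\
\langle z_1f,z_1f\rangle=\langle z_2f,z_2f\rangle&=c_0c_0=841,\\
\langle z_2f,z_1f\rangle=\langle z_1f,z_2f\rangle&=c_2c_1=120.
\end{align*}
For $p=\alpha+\beta z_1+\gamma z_2$ it follows that
\begin{align*}
\langle pf,(z_1+z_2)f\rangle&=(580+400)\,\alpha+(841+120)(\beta+\gamma)\\
&=980\left(\alpha+\frac{961}{980}\,(\beta+\gamma)\right).\qedhere
\end{align*}
\end{proof}

\section{Further work}\label{further}

The same computation applies to $f(z_1,z_2)=h(z_1)g(z_1z_2)$ for any nonzero polynomials $h$ and $g$ with real coefficients. If $c_j$ and $d_j$ are the Fourier coefficients of $|h|^2$ and $|g|^2$, the four inner products above become $c_1d_0$, $c_1d_1$, $c_0d_0$ and $c_2d_1$. By \eqref{orth}, the OPA of degree $1$ vanishes at $(t,t)$, where
\begin{equation}\label{general}
t=\frac{c_0d_0+c_2d_1}{c_1(d_0+d_1)},
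\end{equation}
provided that the denominator is not zero.

This formula shows why such products work. If $|g|^2$ is concentrated near $1$, then $|f|^2$ is concentrated near the circle of points $(e^{i\theta},e^{-i\theta})$. On that circle $(z_1+z_2)/2=\cos\theta$ takes every value in $(-1,1)$, and the factor $h$ can select one of them. To make this precise we take high powers of zero-free polynomials, a device also used in \cite{BFP}.

\begin{proposition}\label{dense}
Let $0<x<1$ and $\varepsilon>0$. There is a polynomial with no zeros in $\overline{\D^2}$ whose OPA of degree $1$ vanishes at a point $(t,t)$ with $|t-x|<\varepsilon$.
\end{proposition}

\begin{proof}
Put $q(z)=18+9xz-2z^2$, and take $h=q^n$ and $g=(2+z)^n$. Neither vanishes in $\overline{\D}$, by the triangle inequality. On $\T$, the function $|2+z|^2$ is largest only at $z=1$, while
\[
|q(e^{i\theta})|^2=400+225x^2-144(\cos\theta-x)^2
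\]
is largest exactly where $\cos\theta=x$. For a positive continuous function $W$ on $\T$, the probability measures proportional to $W^n\,d\theta$ concentrate on the set where $W$ attains its maximum $M$. Indeed, outside any neighborhood of that set we have $W\leq M-2\delta$ for some $\delta>0$, whereas $W\geq M-\delta$ on some arc. Integrating $\cos\theta$ and $\cos2\theta$ against these measures, we get
\[
\frac{d_1}{d_0}\to1,\qquad \frac{c_1}{c_0}\to x,\qquad \frac{c_2}{c_0}\to2x^2-1\qquad(n\to\infty).
\]
So \eqref{general} applies for large $n$, and $t\to 2x^2/(2x)=x$.
\end{proof}

Taking $x$ and $\varepsilon$ small gives the theorem of \cite{BFP} that zeros of OPAs of zero-free polynomials can lie arbitrarily close to the origin.

We close with two questions. The polynomial \eqref{deff} has nine terms and total degree $6$, and we do not claim that either number is minimal. What are the smallest possible values for a counterexample? Among polynomials of a fixed degree with no zeros in $\overline{\D^2}$, how near the origin can a zero of $p_1$ be?

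\end{document}
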